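\documentclass[fleqn,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{geometry}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{alg}{Algorithm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}

\newcommand{\true}{\mathbf{1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\E}{\mathbb{E}}

\title{Alternating Bounds and Equilibrium Uniqueness\\ in Markov-Perfect Duopoly}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short proof of Abbring, Campbell, and Yang's result that their duopoly game of entry, exit, and technological progress has an essentially unique natural Markov-perfect equilibrium, and that Fake Backward Induction computes it. The proof iterates one best-response map. Its iterates lie alternately above and below the values of every equilibrium, and after finitely many rounds they equal the algorithm's output.
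\end{abstract}

\section{Introduction}

This paper revisits the dynamic duopoly game of \citet*{acy26}, henceforth ACY. Its firms sink costs to enter, improve their technologies at random, and may leave for good. ACY study symmetric Markov-perfect equilibria that are \emph{natural}, meaning that the weaker of two firms continues only if the stronger one does \citep{cabral93}. They prove that an algorithm, Fake Backward Induction, computes such an equilibrium, and that it is essentially the only one when entry is costly. I give a simpler proof of both theorems, for any number of technology types and under the same assumptions.

The proof rests on one observation. If weak rivals overestimate their values, they enter and stay too often, so a best response to them yields \emph{less} than the equilibrium value. If they underestimate their values, the best response yields \emph{more}. Starting from zero, repeated best responses therefore produce upper and lower bounds in turn. Because technologies never regress, the iterates forget their starting point after finitely many rounds. The two bounds then meet.

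The closest earlier arguments are ACY's own. They descend from those of \citet*{acy10}, who treat an earlier version of the game, and of \citet*{acty18}, who treat identical firms. ACY's route to uniqueness first shows that, in an arbitrary equilibrium, a firm would rather be alone than face an equal or stronger rival. Their two-type analysis takes six lemmas, three of which compare subgames up to a stopping time. Their general proof works down through the types and couples the subgames on a common probability space.\footnote{The general proofs are in an online supplement that I have not seen. My account follows ACY's description of it in their Section 4 and Appendix.} The proof below needs no stopping times, no coupling, and no prior ranking of the unknown equilibrium's values. It ranks only the iterates, and a single lemma does so for all types at once. The same lemma delivers existence.

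Several ingredients are borrowed. The insight that a firm earns nothing when an equal or stronger rival might exit comes from the papers just cited. Alternating bounds are familiar from iterated dominance: see \citet{mr90} for strategic complements and \citet{zimper07} for strategic substitutes. \citet{hz10} construct equilibria of stopping games by solving single-agent stopping problems in turn. I use these ideas but none of these theorems. The contribution is a best-response map for which the bounds are valid and close in finitely many rounds.

Section \ref{sec:game} states the game and the algorithm. Section \ref{sec:two} illustrates the argument with two technology types. Section \ref{sec:main} states three lemmas and derives both theorems from them. Section \ref{sec:conclusion} concludes, and the Appendix proves the lemmas.

\section{The Duopoly Game}\label{sec:game}

A market holds at most two firms. An active firm has a type $k\in\K=\{1,\ldots,\check k\}$, and its rival has a type $x\in\K_0=\{0\}\cup\K$, where $x=0$ means that there is no rival. Each period has four stages.
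\begin{enumerate}
\item The exogenous state $y$ is drawn, and the surviving firms' types move with transition matrix $\Pi$. These draws are independent.
\item Each active firm earns $\pi(k,x,y)\geq0$.
\item Short-lived potential entrants decide one at a time, until one declines or two firms are active. An entrant that finds a type $x\in\K_0$ firm in the market pays $\varphi(x,y)$ and receives type $1$.
\item The active firms simultaneously decide whether to pay $\kappa(y)\geq0$ and continue, or to exit forever. They may randomize independently.
\end{enumerate}
Staying out and exiting pay zero, and firms discount with $\beta\in[0,1)$. ACY make the following assumptions.

\begin{assumption}\label{a:profit}
$\pi(k,x,y)$ is bounded, nondecreasing in $k$, and nonincreasing in $x\in\K_0$.
\end{assumption}
\begin{assumption}\label{a:entry}
$\varphi(x,y)$ is nonnegative and nondecreasing in $x\in\K_0$.
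\end{assumption}
\begin{assumption}\label{a:fosd}
Each row of $\Pi$ first-order stochastically dominates the preceding row.
\end{assumption}
\begin{assumption}\label{a:regress}
Types never fall: $\Pi_{ij}=0$ if $j<i$.
\end{assumption}
\begin{assumption}\label{a:ci}
$Y_t=(C_t,Z_t)$, where $\{C_t\}$ is Markov on $\mathcal C$ and $\{Z_t\}$ is i.i.d.\ and independent of $\{C_t\}$.
\end{assumption}
\begin{assumption}\label{a:atomless}
For all $c\in\mathcal C$ and $x\in\K_0$, neither $\kappa(c,Z)$ nor $\kappa(c,Z)+\varphi(x,(c,Z))$ has an atom.
\end{assumption}
\begin{assumption}\label{a:finite}
$\mathcal C$ is finite.
\end{assumption}

Throughout, $y=(c,z)$, $u^+=\max\{u,0\}$, $x\vee1=\max\{x,1\}$, and $\true\{\cdot\}$ is an indicator. Give $\Pi$ a row for ``no rival'' by setting $\Pi_{00}=1$; Assumptions \ref{a:fosd} and \ref{a:regress} then hold on $\K_0$. Write $\E_{k,x,c}$ for the expectation over independent draws of $K'$ from row $k$ of $\Pi$, of $X'$ from row $x$, and of $Y'=(C',Z')$ given $C=c$.

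A Markov strategy consists of an entry rule $a_E(x,y)\in\{0,1\}$ and a survival rule $a_S(k,x,y)\in[0,1]$. Suppose that all firms use it. Let $v_E(k,x,y)$ and $v_S(k,x,c)$ be a firm's values just after the entry and survival stages. With $a_S(0,k,y)\equiv0$, the payoff from continuing is
\[
s(k,x,y)=a_S(x,k,y)\,v_S(k,x,c)+\bigl(1-a_S(x,k,y)\bigr)v_S(k,0,c)-\kappa(y).
\]
The payoff from entering is $e(x,y)=v_E(1,x,y)-\varphi(x,y)$ if $x>0$, and $e(0,y)=v_E(1,a_E(1,y),y)-\varphi(0,y)$. The strategy forms a symmetric Markov-perfect equilibrium with values $(v_E,v_S)$ if and only if, in every state,
\begin{align}
&v_E=s^+,\qquad a_S=1\text{ if }s>0,\qquad a_S=0\text{ if }s<0;\label{eq:S}\\
&a_E=1\text{ if }e>0,\qquad a_E=0\text{ if }e<0;\label{eq:E}\\
&v_S(k,x,c)=\beta\,\E_{k,x,c}\bigl[\pi(K',X',Y')+v_E(K',\widehat X',Y')\bigr].\label{eq:V}
\end{align}
Here $\widehat X'$ is the rival's type after entry. It equals $X'$ if $X'>0$ and $a_E(K',Y')$ if $X'=0$. These conditions are ACY's equations (1)--(4) in condensed form.\footnote{Their sufficiency is the one-shot deviation principle \citep[Supplement, Theorem S1]{acty18}, which can be checked directly. Given the other firms' strategy, \eqref{eq:S} and \eqref{eq:V} form the Bellman equation of a firm's stopping problem. Iterate it $n$ times. Under any plan, the expected payoff over $n$ periods plus a remainder of size at most $\beta^n\max|v_S|$ is at most $v_S$, with equality under the prescribed plan. Profits are bounded and costs are nonnegative, so we may let $n\to\infty$.}

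\begin{definition}\label{def:natural}
A symmetric Markov-perfect equilibrium is \emph{natural} if $a_S(h,l,y)=1$ whenever $1\leq l<h$ and $a_S(l,h,y)>0$.
\end{definition}

From now on, all equilibria are natural. ACY's algorithm finds candidate post-survival values $w(k,x,c)$. It derives the candidate's post-entry values and some of its rules from $w$ as follows:
\begin{align}
\alpha_S(l,h,y)&=\true\{w(l,h,c)>\kappa(y)\}\qquad\text{for }1\leq l<h,\label{eq:alphaS}\\
w_E(k,x,y)&=\begin{cases}
\bigl(w(k,0,c)-\kappa(y)\bigr)^+&\text{if }0<x<k\text{ and }\alpha_S(x,k,y)=0,\\
\bigl(w(k,x,c)-\kappa(y)\bigr)^+&\text{otherwise},
\end{cases}\label{eq:wE}\\
\alpha_E(h,y)&=\true\{w_E(1,h,y)>\varphi(h,y)\}\qquad\text{for }h\geq1.\label{eq:alphaE}
\end{align}

\begin{alg}[ACY]\label{alg:fbi}
Construct $(\alpha_E,\alpha_S)$ and $(w_E,w)$ in two stages.
\begin{enumerate}
\item Solve \eqref{eq:V}, with $(\alpha_E,w_E,w)$ in place of $(a_E,v_E,v_S)$, one block at a time. For $h=\check k,\ldots,1$, first solve for $w(l,h,\cdot)$ in the order $l=h,\ldots,1$, and then solve jointly for $w(h,0,\cdot),\ldots,w(h,h-1,\cdot)$.
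\item Set $\alpha_E(0,y)=\true\{w_E(1,\alpha_E(1,y),y)>\varphi(0,y)\}$. For $0\leq x<k$, set $\alpha_S(k,x,y)=\true\{w_E(k,x,y)>0\}$. Finally, set
\[
\alpha_S(k,k,y)=\begin{cases}
1&\text{if }w(k,k,c)>\kappa(y),\\
\dfrac{w(k,0,c)-\kappa(y)}{w(k,0,c)-w(k,k,c)}&\text{if }w(k,k,c)\leq\kappa(y)<w(k,0,c),\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{alg}

By Assumption \ref{a:regress}, a block's equations involve only that block and earlier ones, and the indicators in them involve only earlier ones. Each block is therefore the unique fixed point of a contraction with modulus $\beta$. These contractions are ACY's operators $T_{lh}$ and $T_h$.

\section{Alternating Bounds with Two Technology Types}\label{sec:two}

This section previews the argument for $\check k=2$ and positive entry costs. The proofs do not rely on it.

\paragraph{Round 1.} Let a firm believe that nobody enters, that a weaker rival leaves at once, and that an equal or stronger rival stays forever. The last belief costs the firm nothing, because in equilibrium such a rival might leave only when the firm's own payoff is zero. The firm's optimal values $g_1$ are thus upper bounds on its equilibrium values. A type $2$ rival is never weaker, so $g_1$ already equals $w$ when $x=2$.

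\paragraph{Round 2.} Now let entrants and weaker rivals act as if their values were $g_1$. They are present at least as often as in equilibrium, so the firm's optimal values $g_2$ are lower bounds. Their conduct toward a type $2$ firm depends only on $g_1(1,2,\cdot)=w(1,2,\cdot)$. Hence $g_2=w$, except perhaps for a type $1$ monopolist.

\paragraph{Rounds 3 and 4.} Responding to $g_2$ gives an upper bound $g_3$, which equals $w$ everywhere. Responding to $g_3$ gives $w$ again, this time as a lower bound. So every equilibrium has the values $w$.

\section{Equilibrium Existence and Uniqueness}\label{sec:main}

An \emph{array} is a real function on $\K\times\K_0\times\mathcal C$. Call it \emph{ordered} if it is nondecreasing in $k$ and nonincreasing in $x$.

Consider a type $k$ firm whose rival has type $x$ just before the entry stage. Let $p(k,x,y)$ be the probability that it faces a rival after the survival stage. That rival has type $x\vee1$. Writing $p'=p(K',X',Y')$, the firm's Bellman operator is
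\begin{align*}
T_pf(k,x,c)=\beta\,\E_{k,x,c}\Bigl[&\pi(K',X',Y')\\
&+\bigl(p'f(K',X'\vee1,C')+(1-p')f(K',0,C')-\kappa(Y')\bigr)^+\Bigr].
\end{align*}
This operator preserves inequalities between arrays and is a contraction with modulus $\beta$ in the supremum norm \citep{blackwell65}. Consequently,
\begin{equation}\label{eq:compare}
f\leq T_pf\ \text{ and }\ T_p\tilde f\leq\tilde f\quad\Longrightarrow\quad f\leq\tilde f,
\end{equation}
because iterating $T_p$ shows that its fixed point lies between $f$ and $\tilde f$.

Given an array $g$, suppose that equal and stronger rivals always stay, and that entrants and weaker rivals are present when $g$ covers their costs:
\begin{equation}\label{eq:pg}
p_g(k,x,y)=\true\bigl\{x\geq k\ \text{ or }\ g(x\vee1,k,c)>\kappa(y)+\true\{x=0\}\varphi(k,y)\bigr\}.
\end{equation}
The rival's type at the end of the period is then $r_g(k,x,y)=(x\vee1)\,p_g(k,x,y)$, and
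\begin{equation}\label{eq:Tg}
T_{p_g}f(k,x,c)=\beta\,\E_{k,x,c}\Bigl[\pi(K',X',Y')+\bigl(f(K',r_g(K',X',Y'),C')-\kappa(Y')\bigr)^+\Bigr].
\end{equation}
Define the \emph{best-response value} $Bg$ as the fixed point of $T_{p_g}$. The map $B$ has three properties, which the Appendix proves.

\begin{lemma}\label{lem:order}
If $g$ is ordered, then so is $Bg$.
\end{lemma}

\begin{lemma}\label{lem:finite}
$B^ng=w$ for every array $g$ and every $n>\check k$.
\end{lemma}

\begin{lemma}\label{lem:bounds}
Suppose that $\varphi>0$ everywhere. Let $v_S$ be the post-survival values of any equilibrium, and let $g$ be ordered. (a) If $g\leq v_S$, then $v_S\leq Bg$. (b) If $v_S\leq g$, then $Bg\leq v_S$.
\end{lemma}

The zero array is ordered, so Lemmas \ref{lem:order} and \ref{lem:finite} show that $w=B^{\check k+1}0$ is ordered. This reduces ACY's first theorem to a check of one period's incentives.

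\begin{theorem}[Existence]\label{th:existence}
The strategy $(\alpha_E,\alpha_S)$ from Algorithm \ref{alg:fbi} forms an equilibrium, with values $(w_E,w)$.
\end{theorem}

\begin{proof}
Conditions \eqref{eq:E} and \eqref{eq:V} hold by construction. Fix $y$ and suppress $y$ and $c$. If $l<h$ and $\alpha_S(l,h)>0$, then $w(h,l)\geq w(l,l)\geq w(l,h)>\kappa$, so $\alpha_S(h,l)=1$. The strategy is thus natural. It remains to check \eqref{eq:S}, with $s=s(k,x)$ computed from $\alpha_S$ and $w$.

If $x<k$, then $w_E=s^+$ and $\alpha_S=\true\{s>0\}$ by definition.

If $x=k$, the three cases that define $\alpha_S(k,k)$ give $s=w(k,k)-\kappa>0$, $s=0$, and $s=w(k,0)-\kappa\leq0$, respectively. In each, $s^+=(w(k,k)-\kappa)^+=w_E$ and $\alpha_S(k,k)$ is optimal.

If $x>k$ and $\alpha_S(x,k)=1$, then $s=w(k,x)-\kappa$, so \eqref{eq:alphaS} and \eqref{eq:wE} give \eqref{eq:S}. If $x>k$ and $\alpha_S(x,k)=0$, naturality gives $\alpha_S(k,x)=0$, and hence $w_E(k,x)=0$. Moreover, $0=w_E(x,k)=(w(x,0)-\kappa)^+$. Therefore $s=w(k,0)-\kappa\leq w(x,0)-\kappa\leq0$, as required.
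\end{proof}

Adding Lemma \ref{lem:bounds} yields ACY's second theorem.

\begin{theorem}[Essential Uniqueness]\label{th:uniqueness}
Suppose that $\varphi(x,y)>0$ for all $x\in\K_0$ and all $y$. Then every equilibrium has $v_S=w$. Moreover, for every $c\in\mathcal C$, with probability one $a_E=\alpha_E$, $a_S=\alpha_S$, and $v_E=w_E$ at $y=(c,Z)$, for all types of the firm and its rival.
\end{theorem}

\begin{proof}
By \eqref{eq:S} and \eqref{eq:V}, $0\leq v_S$. Every $B^n0$ is ordered by Lemma \ref{lem:order}. Applying the two parts of Lemma \ref{lem:bounds} in turn gives
\[
B^{2n}0\ \leq\ v_S\ \leq\ B^{2n+1}0\qquad\text{for all }n\geq0.
\]
By Lemma \ref{lem:finite}, both bounds equal $w$ once $2n>\check k$. Hence $v_S=w$.

Now fix $c$. By Assumption \ref{a:atomless}, with probability one neither $\kappa$ nor any $\kappa+\varphi(x)$ equals any of the finitely many numbers $w(\cdot,\cdot,c)$. Fix such a $y$ and suppress it. The candidate is an equilibrium, so it suffices to show that $v_S=w$ leaves only one choice for each rule.

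\emph{Stronger rival, $x>k$.} If $w(k,x)>\kappa$, then also $w(k,0)>\kappa$, so $s>0$ and $a_S(k,x)=1$. If $w(k,x)<\kappa$, then $a_S(k,x)=0$, since otherwise the rival would stay for sure and $s$ would be negative.

\emph{Weaker rival or none, $x<k$.} By the previous case, $a_S(x,k)$ is determined and pure. So $s$ is determined and equals $w(k,x)-\kappa$ or $w(k,0)-\kappa$. Both are nonzero, which determines $a_S(k,x)$.

\emph{Equal rival.} As a function of $a=a_S(k,k)$, the payoff $s=a\,w(k,k)+(1-a)w(k,0)-\kappa$ is affine, nonincreasing, and nonzero at $a=0$ and $a=1$. If it is positive throughout, $a=1$. If it is negative throughout, $a=0$. Otherwise both endpoints violate \eqref{eq:S}, and $a$ is its unique root.

\emph{Entry.} We now have $a_S=\alpha_S$, so \eqref{eq:S} gives $v_E=w_E$. Each entry payoff $e(x)$ has the form $(w(1,j)-\kappa)^+-\varphi(x)$ for some $j\in\K_0$. This is nonzero, because $\varphi(x)>0$ and $w(1,j)\neq\kappa+\varphi(x)$. So \eqref{eq:E} determines $a_E(x)$ for $x>0$, and then $a_E(0)$.
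\end{proof}

\section{Conclusion}\label{sec:conclusion}

Both theorems follow from the behavior of the single sequence $B^n0$. Assumptions \ref{a:profit}--\ref{a:fosd} keep it ordered, Assumption \ref{a:regress} makes it stop, and naturality and symmetry trap every equilibrium between its consecutive terms. Atomless shocks and positive entry costs serve only to rule out ties, and only in the uniqueness proof. The proofs make no essential use of Assumption \ref{a:finite}. With arrays taken to be bounded measurable functions, they apply unchanged to any measurable space of persistent states.

\appendix
\section*{Appendix: Proofs of the Lemmas in Section \ref{sec:main}}

Pointwise statements below suppress the arguments $y$ and $c$.

\begin{proof}[Proof of Lemma \ref{lem:order}]
Each of the two conditions in \eqref{eq:pg} remains true when $x$ rises or $k$ falls. For the second, this holds because $g$ is ordered and because of Assumption \ref{a:entry}. So $r_g$ is nondecreasing in $x$ and nonincreasing in $k$. If $f$ is ordered, this and Assumption \ref{a:profit} make the integrand in \eqref{eq:Tg} nondecreasing in $K'$ and nonincreasing in $X'$. By Assumption \ref{a:fosd} and the independence of $K'$, $X'$, and $Y'$, the array $T_{p_g}f$ is then ordered. Hence so is $Bg=\lim_nT_{p_g}^n0$.
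\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:finite}]
We first show that $Bw=w$. Equations \eqref{eq:alphaS} and \eqref{eq:wE} give $w_E(k,x)=(w(k,r_w(k,x))-\kappa)^+$ for $x>0$. Because $\varphi\geq0$, equation \eqref{eq:alphaE} gives $\alpha_E(k)=r_w(k,0)$, and $r_w(k,0)=1$ implies $r_w(k,1)=1$. Therefore $w_E(k,\alpha_E(k))=(w(k,r_w(k,0))-\kappa)^+$. The equations that Algorithm \ref{alg:fbi} solves thus read $w=T_{p_w}w$, so $Bw=w$.

Next, let $D_h=\{(k,x)\in\K\times\K_0:k>h\text{ or }x\geq h\}$. The set $D_{\check k+1}$ is empty, and $D_0$ contains every pair. It therefore suffices to show, for $0\leq h\leq\check k$, that if $g=w$ on $D_{h+1}$, then $Bg=w$ on $D_h$.

Take $(i,j)\in D_h$. If $i\leq h$, then $j\geq h\geq i$, so $r_g(i,j)=j=r_w(i,j)$. If $i>h$, then $(j\vee1,i)\in D_{h+1}$, so again $r_g(i,j)=r_w(i,j)$. In both cases, $(i,r_g(i,j))\in D_h$. By Assumption \ref{a:regress}, $(K',X')\in D_h$ whenever $(k,x)\in D_h$. Subtracting $w=T_{p_w}w$ from $Bg=T_{p_g}Bg$ and using \eqref{eq:Tg} now shows that $d=\sup_{D_h\times\mathcal C}|Bg-w|$ satisfies $d\leq\beta d$. Hence $d=0$.
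\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bounds}]
Let $p$ describe the rivals' equilibrium conduct: $p(k,x)=a_S(x,k)$ for $x>0$, and $p(k,0)=a_E(k)\,a_S(1,k)$. Since $a_E$ is pure, \eqref{eq:S} and \eqref{eq:V} give $v_S=T_pv_S$.

If $k\leq x$ and $v_E(k,x)>0$, then $a_S(k,x)=1$, so $a_S(x,k)=1$ by naturality or symmetry. Thus
\begin{equation}\label{eq:zero}
v_E(k,x)\leq\bigl(v_S(k,x)-\kappa\bigr)^+\qquad\text{for }k\leq x.
\end{equation}
Let $q$ equal $1$ when $x\geq k$ and equal $p$ otherwise. Then \eqref{eq:zero} gives $v_S\leq T_qv_S$.

Write $f=Bg$. Lemma \ref{lem:order} gives $f(k,x\vee1)\leq f(k,0)$, so raising the probability of facing a rival weakly lowers the Bellman operator's value at $f$.

(a) Suppose that $g\leq v_S$. We claim that $q\geq p_g$. This is clear for $x\geq k$, so take $x<k$ with $p_g(k,x)=1$ and put $l=x\vee1$. Because $g$ is ordered, both $v_S(l,k)$ and $v_S(l,0)$ are at least $g(l,k)$. Hence
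\[
s(l,k)\geq g(l,k)-\kappa>\true\{x=0\}\varphi(k)\geq0.
\]
So $a_S(l,k)=1$, and also $a_E(k)=1$ if $x=0$. This gives $q(k,x)=1$ and proves the claim. It follows that $T_qf\leq T_{p_g}f=f$. Since $v_S\leq T_qv_S$, \eqref{eq:compare} yields $v_S\leq f$.

(b) Suppose that $v_S\leq g$. We claim that, for each $c$, $p\leq p_g$ with probability one. This is clear for $x\geq k$, so take $x<k$ with $p(k,x)>0$. If $x>0$, then $a_S(x,k)>0$, so naturality and \eqref{eq:S} give
\[
0\leq s(x,k)=v_S(x,k)-\kappa\leq g(x,k)-\kappa.
\]
If $x=0$, then $a_E(k)=1$, so \eqref{eq:E} and \eqref{eq:zero} give
\[
0<\varphi(k)\leq v_E(1,k)\leq\bigl(g(1,k)-\kappa\bigr)^+.
\]
In either case, $g(x\vee1,k)\geq\kappa+\true\{x=0\}\varphi(k)$. Equality has probability zero by Assumption \ref{a:atomless}, which proves the claim. Because $Z'$ is independent of $(K',X',C')$, it follows that $f=T_{p_g}f\leq T_pf$. Since $T_pv_S=v_S$, \eqref{eq:compare} yields $f\leq v_S$.
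\end{proof}

\end{document}
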